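\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bone}{\mathbf 1}

\begin{document}

\title[Tensor decompositions via a metric]{Tensor decompositions of thick coherent configurations via a metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Ponomarenko proved that a thick coherent configuration has exactly one maximal Cartesian decomposition, that is, exactly one internal tensor decomposition into indecomposable factors. We give a short self-contained proof. The valencies of a thick configuration define a metric on its points, and this metric is additive in every tensor decomposition. Uniqueness follows because the layers of one decomposition are convex, and convex sets are boxes in every other decomposition. The same metric yields a polynomial-time algorithm for finding the factors.
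\end{abstract}

\maketitle

\section{Introduction}

For any kind of finite objects with a direct product, one may ask whether the indecomposable factors of an object are unique up to isomorphism, whether they are even unique as subobjects, and whether they can be computed efficiently. For coherent configurations the relevant product is the tensor product. Results of Krull--Schmidt type, which concern the first question, were obtained for association schemes in \cite{FT,Z,Xu}. Chen and Ponomarenko~\cite{CP} answered all three questions for the thick configurations, homogeneous or not. The purpose of this paper is to simplify their proofs.

A coherent configuration $\cX$ is \emph{thick} if no basis relation $s$ outside the diagonal has $n_s=n_{s^*}=1$, where $n_s$ is the valency of~$s$. A \emph{Cartesian decomposition} of~$\cX$ is an internal tensor decomposition: it records the coordinate equivalence relations of an isomorphism $\cX\cong\cX_1\otimes\cdots\otimes\cX_m$. These decompositions are ordered by refinement; see Section~\ref{s:cart}. All configurations to be decomposed are assumed to have at least two points. The main result is \cite[Theorem~1.2]{CP}.

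\begin{theorem}\label{t:main}
A thick coherent configuration has a unique maximal Cartesian decomposition. It is the only Cartesian decomposition with all factors indecomposable.
\end{theorem}

As in \cite{CP}, the theorem has two consequences, the second of which is classical.

\begin{corollary}\label{c:ks}
The indecomposable tensor factors of a thick coherent configuration are unique up to order and isomorphism. Moreover, each of its Cartesian decompositions arises by grouping the factors of the maximal one.
\end{corollary}

\begin{corollary}\label{c:groups}
If a finite centerless group is the internal direct product of nontrivial indecomposable normal subgroups, then the set of these subgroups is uniquely determined.
\end{corollary}

We also reprove the algorithmic result \cite[Theorem~1.5]{CP}.

\begin{theorem}\label{t:alg}
Given a thick coherent configuration on $n$ points, its maximal Cartesian decomposition and the corresponding factors can be computed in time polynomial in~$n$.
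\end{theorem}

The proof of Theorem~\ref{t:main} in \cite{CP}, the only earlier one known to us, studies lattices of commuting equivalence relations and factors each basis relation into irredundant ones. It then builds an auxiliary decomposition of the point set by a greedy algorithm, and uses it to show that any two Cartesian decompositions of~$\cX$ have a common refinement. We need none of these steps. Our observation is that
\[
d(\alpha,\beta)=\log(n_s n_{s^*}),\qquad\text{where $s$ is the basis relation containing $(\alpha,\beta)$},
\]
is a metric when $\cX$ is thick, and that every tensor decomposition splits $d$ into a sum. Two decompositions can then be compared directly. The whole argument consists of Lemmas~\ref{l:factors}, \ref{l:metric}, \ref{l:convex} and the first proof in Subsection~\ref{ss:proofs}.

The ingredients have the following origins. The number $n_sn_{s^*}$ already occurs in \cite[Section~5]{CP}, as an induction parameter. For the configuration of a permutation group, $d$ is the distance between point stabilizers in the sense of Baumgartner and Willis~\cite{BW}. Comparing two products by means of convex boxes is a standard way to prove the Sabidussi--Vizing theorem \cite{S,V} on Cartesian products of connected graphs; see \cite[Chapter~6]{HIK}. Unique factorization of metric spaces under the sum metric is due to Tardif~\cite{T}; for related results see \cite{AF} and~\cite{L}, where nearest-point projections are used as they are below. The edge relation in our algorithm is a variant of that of Feder~\cite{F}, which builds on \cite{GW} and was extended to weighted graphs in~\cite{SBBCV}. The final search over at most $n$ candidates follows~\cite{CP}. None of these results is assumed in our proofs.

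Section~\ref{s:prel} contains the background. In Section~\ref{s:cart} we define Cartesian decompositions and compare the definition with the axioms in~\cite{CP}. Theorem~\ref{t:main} and its corollaries are proved in Section~\ref{s:unique}, and Theorem~\ref{t:alg} in Section~\ref{s:alg}.

\section{Preliminaries}\label{s:prel}

\subsection{Notation}
Let $\Omega$ be a finite set. We write $\bone_\Omega$ for $\Omega\times\Omega$ and $1_\Omega$ for its diagonal. For relations $s,t\subseteq\bone_\Omega$, the transpose of $s$ is $s^*$, the composition of $s$ and $t$ is $s\cdot t$, and $\alpha s=\{\beta:(\alpha,\beta)\in s\}$.

Suppose that $\Omega=\Omega_1\times\cdots\times\Omega_m$. Let $e_i$ be the relation ``to agree in all coordinates other than the $i$th'', and $e_i'$ the relation ``to agree in the $i$th coordinate''. The classes of the relations $e_i$ are called \emph{layers}. A \emph{box} is a nonempty set of the form $\Lambda_1\times\cdots\times\Lambda_m$ with $\Lambda_i\subseteq\Omega_i$.

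\subsection{Coherent configurations}
Let $S$ be a partition of $\bone_\Omega$. The pair $\cX=(\Omega,S)$ is a \emph{coherent configuration}, with \emph{basis relations} $s\in S$, if
\begin{enumerate}
\item[(C1)] every $s\in S$ that meets $1_\Omega$ is contained in $1_\Omega$;
\item[(C2)] $S$ is closed under transposition;
\item[(C3)] for $x,y,s\in S$, the number $c_{xy}^s=|\alpha x\cap\beta y^*|$ is the same for all $(\alpha,\beta)\in s$.
\end{enumerate}
It is \emph{homogeneous} if $1_\Omega\in S$. An \emph{isomorphism} is a bijection of point sets taking basis relations to basis relations. The basis relation containing $(\alpha,\beta)$ is denoted by $r(\alpha,\beta)$.

Let $s\in S$. By (C1) and (C3), the relation $t=r(\alpha,\alpha)$ is the same for all $\alpha$ with $\alpha s\ne\varnothing$. So all nonempty sets $\alpha s$ have the same size $n_s=c_{ss^*}^t$, the \emph{valency} of~$s$. Thickness means that $n_sn_{s^*}>1$ whenever $s\not\subseteq1_\Omega$.

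\subsection{Tensor products and restrictions}
For $s_i\subseteq\bone_{\Omega_i}$, the relation $s_1\otimes\cdots\otimes s_m$ consists of the pairs $(\alpha,\beta)$ of $m$-tuples with $(\alpha_i,\beta_i)\in s_i$ for all~$i$. Given pairs $\cX_i=(\Omega_i,S_i)$, where $S_i$ is any partition of $\bone_{\Omega_i}$, we put
\[
\cX_1\otimes\cdots\otimes\cX_m=\bigl(\Omega_1\times\cdots\times\Omega_m,\ \{s_1\otimes\cdots\otimes s_m:\ s_i\in S_i\}\bigr).
\]
If all $\cX_i$ are coherent configurations, then so is the product, and valencies multiply. A coherent configuration is \emph{indecomposable} if it is not isomorphic to a tensor product of two coherent configurations with at least two points each.

\begin{lemma}\label{l:factors}
If $\cX=\cX_1\otimes\cdots\otimes\cX_m$ is a coherent configuration, then so is each $\cX_i$.
\end{lemma}

\begin{proof}
A nonempty relation $s_1\otimes\cdots\otimes s_m$ determines its factors. It meets (respectively, lies in) the diagonal if and only if all the factors do, and it is transposed factorwise. This gives (C1) and~(C2).

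For (C3), let $x,y,s\in S_i$, and fix a basis relation $u$ of $\cX$ whose $i$th factor is~$s$. Every pair in $s$ has the form $(\alpha_i,\beta_i)$ with $(\alpha,\beta)\in u$. The number of $\gamma\in\Omega$ with $\gamma_i\in\alpha_ix\cap\beta_iy^*$ equals $|\alpha_ix\cap\beta_iy^*|\,|\Omega|/|\Omega_i|$. It also equals the sum of the numbers $c_{vw}^u$ over all $v$ and $w$ with $i$th factors $x$ and~$y$. Hence it does not depend on the pair.
\end{proof}

The \emph{restriction} $\cX_\Lambda$ of $\cX=(\Omega,S)$ to $\Lambda\subseteq\Omega$ is the set $\Lambda$ together with the nonempty relations $s\cap\bone_\Lambda$, $s\in S$. If $\cX=\cX_1\otimes\cdots\otimes\cX_m$ and $\Lambda=\Lambda_1\times\cdots\times\Lambda_m$ is a box, then by definition
\begin{equation}\label{e:box}
\cX_\Lambda=(\cX_1)_{\Lambda_1}\otimes\cdots\otimes(\cX_m)_{\Lambda_m}.
\end{equation}
In particular, the restriction of $\cX$ to any class of $e_i$ is isomorphic to~$\cX_i$.

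\section{Cartesian decompositions}\label{s:cart}

\subsection{Internal tensor decompositions}

\begin{definition}\label{d:cart}
Let a coherent configuration $\cX$ be identified, by an isomorphism, with $\cX_1\otimes\cdots\otimes\cX_m$, where $m\ge1$ and each $\cX_i$ has at least two points. The resulting set $P=\{e_1,\ldots,e_m\}$ of equivalence relations on the points of $\cX$ is called a \emph{Cartesian decomposition} of~$\cX$, with \emph{factors} $\cX_i$.
\end{definition}

The sets $P$ and $P'=\{e_1',\ldots,e_m'\}$ determine each other: $e_i'$ is generated by the $e_j$ with $j\ne i$, and $e_i$ is the intersection of the $e_j'$ with $j\ne i$. In \cite{CP} they are called the atomic and the ordinary form of the decomposition. We write $P\preceq Q$ if each member of $Q$ is contained in a member of~$P$. Maximality refers to this partial order.

\subsection{Comparison with the axiomatic definition}
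This subsection is not used later. Its purpose is to check that we prove the same theorem as~\cite{CP}.

In \cite[Definitions~3.3 and~4.1]{CP}, one starts with a nonempty set $P=\{e_1,\ldots,e_m\}$ of pairwise commuting equivalence relations, each a union of basis relations and different from~$1_\Omega$. There $e_i'$ is the composition of the $e_j$ with $j\ne i$, and it is required that, for all $i$ and all basis relations $x\subseteq e_i$ and $y\subseteq e_i'$,
\begin{enumerate}
\item[(A1)] $e_i\cap e_i'=1_\Omega$ and $e_i\cdot e_i'=\bone_\Omega$;
\item[(A2)] $x\cdot y$ is empty or a basis relation;
\item[(A3)] $x\cdot e_i'=e_i'\cdot x$ and $e_i\cdot y=y\cdot e_i$.
\end{enumerate}
These axioms are meant to describe the internal tensor decompositions \cite[Theorem~1.1]{CP}. The next lemma shows that they do so for homogeneous configurations. It also shows that (A3), read literally, cannot hold for any other configuration. In the inhomogeneous case we therefore use the intended notion, Definition~\ref{d:cart}.

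\begin{lemma}
A set $P$ as above satisfies {\rm(A1)--(A3)} if and only if $\cX$ is homogeneous and $P$ is a Cartesian decomposition of~$\cX$.
\end{lemma}

\begin{proof}
In a homogeneous tensor product, with the $i$th coordinate written first, we have $x=s\otimes1$ and $y=1\otimes t$, and the axioms are immediate.

Conversely, assume the axioms. If $1_\Delta\in S$, then (A3) with $x=y=1_\Delta$ shows that $\Delta$ is a union of classes of $e_1$ and also of classes of~$e_1'$. By (A1), $\Delta=\Omega$. So $\cX$ is homogeneous.

Call $\alpha e_i'\in\Omega_i:=\Omega/e_i'$ the $i$th coordinate of~$\alpha$. A step along $e_i$ preserves all other coordinates. By (A1), it can change the $i$th coordinate to any value, and it does change it unless the step is stationary. Since any two points are joined by $m$ steps along $e_1,\ldots,e_m$ in turn, the coordinates identify $\Omega$ with $\Omega_1\times\cdots\times\Omega_m$, and $e_i$, $e_i'$ have the meaning of Section~\ref{s:prel}.

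Now the equality $x\cdot e_i'=e_i'\cdot x$ says that whether a pair of $e_i$ belongs to $x$ depends only on its $i$th coordinates. So the basis relations inside $e_i$ are the relations $x_i=1\otimes\cdots\otimes s_i\otimes\cdots\otimes1$, where $s_i$ runs over a partition of~$\bone_{\Omega_i}$. By (A2) and descending induction on~$i$, each composition $x_i\cdots x_m$ is a basis relation. For $i=1$ these are the relations $s_1\otimes\cdots\otimes s_m$, which cover~$\bone_\Omega$. Lemma~\ref{l:factors} completes the proof.
\end{proof}

\section{Uniqueness of the maximal decomposition}\label{s:unique}

\subsection{The valency metric}
For a coherent configuration $\cX$, put
\[
d(\alpha,\beta)=\log(n_sn_{s^*}),\qquad s=r(\alpha,\beta).
\]

\begin{lemma}\label{l:metric}
If $\cX$ is thick, then $d$ is a metric. If, in addition, $\cX=\cX_1\otimes\cdots\otimes\cX_m$, then there are metrics $d_i$ on the sets $\Omega_i$ such that
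\begin{equation}\label{e:sum}
d(\alpha,\beta)=d_1(\alpha_1,\beta_1)+\cdots+d_m(\alpha_m,\beta_m).
\end{equation}
\end{lemma}

\begin{proof}
The function $d$ is symmetric and vanishes on the diagonal. By thickness it is positive elsewhere. Let $s=r(\alpha,\beta)$, $x=r(\alpha,\gamma)$ and $y=r(\gamma,\beta)$. Since $c_{xy}^s>0$, every point of $\alpha s$ is reached from $\alpha$ by an $x$-step followed by a $y$-step. Hence $n_s\le n_xn_y$, and likewise $n_{s^*}\le n_{y^*}n_{x^*}$. Multiplying these inequalities gives the triangle inequality.

Valencies multiply in a tensor product, so \eqref{e:sum} holds with $d_i$ the function $d$ of~$\cX_i$. Each $d_i$ is a metric, being the restriction of $d$ to a class of~$e_i$.
\end{proof}

In a metric space, $\gamma$ lies \emph{between} $\alpha$ and $\beta$ if $d(\alpha,\gamma)+d(\gamma,\beta)=d(\alpha,\beta)$. A nonempty set is \emph{convex} if it contains every point that lies between two of its points.

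\begin{lemma}\label{l:convex}
Let $\Omega=\Omega_1\times\cdots\times\Omega_m$ carry a sum of metrics as in~\eqref{e:sum}. Then
\begin{enumerate}
\item every layer is convex;
\item every convex set is a box;
\item if $\Lambda$ is a class of $e_i$, then each point has a unique nearest point in $\Lambda$, and two points have the same nearest point if and only if they are related by~$e_i'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Adding the triangle inequalities in the factors, we see that
\begin{equation}\label{e:between}
\gamma\text{ is between }\alpha\text{ and }\beta\quad\Longleftrightarrow\quad\gamma_j\text{ is between }\alpha_j\text{ and }\beta_j\text{ for all }j.
\end{equation}
If $\alpha_j=\beta_j$, this forces $\gamma_j=\alpha_j$, which proves~(1). It also shows that replacing one coordinate of $\alpha$ by the corresponding coordinate of $\beta$ gives a point between $\alpha$ and~$\beta$. A convex set is closed under such replacements, so it is the product of its projections. This proves~(2). Finally, by \eqref{e:sum} the only point of $\Lambda$ nearest to $\alpha$ is the one with $i$th coordinate~$\alpha_i$, which proves~(3).
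\end{proof}

\subsection{Proofs of Theorem~\ref{t:main} and its corollaries}\label{ss:proofs}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The Cartesian decompositions of $\cX$ form a finite poset containing $\{\bone_\Omega\}$, so a maximal one exists. Its factors are indecomposable, since splitting a factor would refine it. It therefore suffices to show that any two Cartesian decompositions $P$ and $Q$ with indecomposable factors are equal. By Lemma~\ref{l:metric}, we may apply Lemma~\ref{l:convex} to both of them, with the same metric~$d$.

Fix a point $\omega$ and let $e\in P$. The layer $\Lambda=\omega e$ is convex, so it is a box in the coordinates of~$Q$. By \eqref{e:box} and Lemma~\ref{l:factors}, the sides of this box give a tensor decomposition of~$\cX_\Lambda$. But $\cX_\Lambda$ is isomorphic to a factor of~$P$, and hence is indecomposable. So only one side of the box has more than one point, that is, $\omega e\subseteq\omega f$ for some $f\in Q$.

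By symmetry, $\omega f\subseteq\omega g$ for some $g\in P$. Distinct layers of $P$ through $\omega$ have only $\omega$ in common, so $g=e$ and $\omega e=\omega f$. Lemma~\ref{l:convex}(3) now gives $e'=f'$, where the primes refer to $P$ and $Q$, respectively. Thus $P'\subseteq Q'$. By symmetry $P'=Q'$, and so $P=Q$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:ks}]
By Theorem~\ref{t:main}, every tensor decomposition into indecomposable factors defines the same Cartesian decomposition, and the factors are isomorphic to the restrictions of $\cX$ to its layers through a fixed point. In an arbitrary Cartesian decomposition, split each factor into indecomposable ones. The result is the maximal decomposition, which proves the second assertion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:groups}]
For a finite group $G$, let $\cX(G)$ be the coherent configuration on $G$ with basis relations $\{(g,h):hg^{-1}\in C\}$, where $C$ runs over the conjugacy classes. The valencies are the class sizes, so $\cX(G)$ is thick if $G$ is centerless. An internal direct decomposition $G=G_1\times\cdots\times G_m$ gives a Cartesian decomposition of $\cX(G)$ with factors $\cX(G_i)$, and its layers through the identity are the subgroups~$G_i$.

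If $\cX(G_i)$ were a product of two factors with at least two points each, then its two layers through the identity would be nontrivial normal subgroups $N_1,N_2$ of $G_i$, with $N_1\cap N_2=1$ and $|N_1||N_2|=|G_i|$. So $\cX(G_i)$ is indecomposable whenever $G_i$ is, and Theorem~\ref{t:main} applies.
\end{proof}

\section{Computing the maximal decomposition}\label{s:alg}

Let $\cX$ be thick and $n=|\Omega|$. A \emph{splitting} of the metric space $(\Omega,d)$ is the ordered pair $(e,f)=(e_1,e_2)$ arising from an identification $\Omega=A\times B$ under which $d$ is a sum $d_A+d_B$ of metrics on the factors. One-point factors are allowed. We list all splittings and then select those that decompose~$\cX$.

An \emph{edge} $\alpha\beta$ is an unordered pair of distinct points with no third point between them. By induction on the distance, any two points of a convex set are joined by a path of edges inside that set. For arbitrary points put
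\[
[\alpha\beta,\gamma\delta]=d(\alpha,\delta)+d(\beta,\gamma)-d(\alpha,\gamma)-d(\beta,\delta).
\]
In each of its two arguments, this bracket changes sign under reversal and is additive along paths. Edges $\alpha\beta$ and $\beta\gamma$ \emph{span a square} if there are edges $\alpha\delta$ and $\delta\gamma$ with $[\alpha\delta,\beta\gamma]\ne0$ and $[\alpha\beta,\delta\gamma]\ne0$. Let $\sim$ be the smallest equivalence relation on the edges such that
\begin{enumerate}
\item[(E1)] $\alpha\beta\sim\gamma\delta$ whenever $[\alpha\beta,\gamma\delta]\ne0$;
\item[(E2)] $\alpha\beta\sim\beta\gamma$ whenever these edges do not span a square.
\end{enumerate}
Let $K$ be the set of classes of $\sim$. For $I\subseteq K$, let $g_I$ be the equivalence relation on $\Omega$ generated by the edges in the classes belonging to~$I$.

\begin{lemma}\label{l:split}
The splittings of $(\Omega,d)$ are exactly the pairs $(g_I,g_{K\setminus I})$ with $I\subseteq K$. Moreover, $2^{|K|}\le n$.
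\end{lemma}

\begin{proof}
Let $(e,f)$ be a splitting. By \eqref{e:between}, a pair of points is an edge if and only if it is constant in one coordinate and projects to an edge in the other. So each edge lies in exactly one of $e$ and~$f$. The bracket of an edge in $e$ with an edge in $f$ is zero, because its $d_A$-part and its $d_B$-part both vanish. If two such edges $\alpha\beta$ and $\beta\gamma$ are adjacent, then they are two sides of a rectangle
\begin{equation}\label{e:rect}
\alpha=(a,b),\quad\beta=(a',b),\quad\gamma=(a',b'),\quad\delta=(a,b').
\end{equation}
Here $\alpha\delta$ and $\delta\gamma$ are edges, $[\alpha\delta,\beta\gamma]=2d_B(b,b')$ and $[\alpha\beta,\delta\gamma]=2d_A(a,a')$. So the two edges span a square. Thus neither (E1) nor (E2) links an edge in $e$ to an edge in~$f$, and each class of $\sim$ lies in $e$ or in~$f$. Let $I$ consist of the classes lying in~$e$. Since layers are convex, $e=g_I$ and $f=g_{K\setminus I}$.

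Conversely, let $e=g_I$ and $f=g_{K\setminus I}$. Colour the edges red in the classes from~$I$, and blue in the others. By (E2) and (E1), a red edge followed by a blue one can be replaced by a blue edge followed by a red one, with the same end points. So any two points are joined by a path in which the blue edges come first. In other words, each class of $e$ meets each class of~$f$. By (E1) and additivity,
\begin{equation}\label{e:orth}
[\alpha\beta,\gamma\delta]=0\qquad\text{for all }(\alpha,\beta)\in e\text{ and }(\gamma,\delta)\in f.
\end{equation}
Since $[\alpha\beta,\alpha\beta]=2d(\alpha,\beta)$, it follows that $e\cap f=1_\Omega$. Hence $\Omega$ can be identified with a product $A\times B$ in which $e_1=e$ and $e_2=f$. Applying \eqref{e:orth} to the adjacent sides of an arbitrary rectangle~\eqref{e:rect}, we obtain
\begin{align*}
d(\alpha,\gamma)&=d(\alpha,\beta)+d(\beta,\gamma)=d(\alpha,\delta)+d(\delta,\gamma),\\
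d(\beta,\delta)&=d(\alpha,\beta)+d(\alpha,\delta)=d(\beta,\gamma)+d(\delta,\gamma).
\end{align*}
Therefore opposite sides have equal lengths. So $d(\alpha,\beta)$ depends only on $a,a'$, and $d(\beta,\gamma)$ only on $b,b'$. These two functions are metrics with sum~$d$, and $(e,f)$ is a splitting.

By what has been proved, the classes of each $g_I$ have a common size. Adding an element to $I$ strictly enlarges $g_I$, because the new edges lie in $g_{K\setminus I}$ and hence not in~$g_I$. So the common size at least doubles, and $2^{|K|}\le n$.
\end{proof}

\medskip
\centerline{\bf Algorithm}
\smallskip

\noindent{\bf Input:} a thick coherent configuration $\cX=(\Omega,S)$.

\noindent{\bf Output:} the maximal Cartesian decomposition of $\cX$.
\smallskip

\noindent{\bf Step 1.} Compute the edges and the set $K$.
\smallskip

\noindent{\bf Step 2.} For each nonempty $I\subseteq K$, write $\Omega=A\times B$ according to $(g_I,g_{K\setminus I})$. Let $S_A$ and $S_B$ be the sets of projections of the basis relations to $A$ and~$B$. Accept $g_I$ if these sets are partitions and $\cX=(A,S_A)\otimes(B,S_B)$.
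\smallskip

\noindent{\bf Step 3.} Output the accepted relations that are minimal under inclusion.
\medskip

\begin{proof}[Proof of Theorem~\ref{t:alg}]
Let $P$ be the maximal Cartesian decomposition. By Lemmas~\ref{l:factors}, \ref{l:metric} and~\ref{l:split}, the accepted relations are $\bone_\Omega$ and the members of the two-element Cartesian decompositions of~$\cX$. By Corollary~\ref{c:ks}, these are exactly the equivalence relations generated by the nonempty subsets of~$P$. The minimal ones are the members of~$P$, so the output is correct. The coordinates are then the classes of the relations $e_i'$, and the factors are the restrictions of $\cX$ to the layers through one point.

Step~1 takes $O(n^4)$ tests of betweenness or of the vanishing of a bracket, followed by a transitive closure. Each test compares products of at most two integers $n_sn_{s^*}\le n^2$, so no logarithms need be computed. Step~2 examines fewer than $n$ sets $I$ by Lemma~\ref{l:split}, each in polynomial time, and Step~3 compares fewer than $n$ relations with one another. Thus the total running time is polynomial in~$n$.
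\end{proof}

\end{document}
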